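\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}{{\cal H}}

\title{Multi-Trace Operators and the Ground State of AdS Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the lowest energy of gravity coupled to a scalar field in asymptotically global $AdS_{d+1}$, $d\geq 3$, when the boundary theory is perturbed by an arbitrary multi-trace interaction. For a class of bulk potentials, we prove that the energy of any maximal initial data set on a spin manifold is at least the boundary integral of the effective potential built from the static solitons. No symmetry or smallness is assumed, and the bound is sharp. This establishes the ground state conjecture of Hertog and Horowitz on maximal slices, in particular for the supergravity potential for which it was made. The proof extends the spinor argument by letting the superpotential depend on the spinor, which leads to a non-linear Dirac equation. We obtain the exact stability conditions in closed form for two models.
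\end{abstract}

\section{Introduction}

Since the work in \cite{witten,berkooz}, multi-trace perturbations in the AdS/CFT correspondence \cite{maldacena} have been understood as changes of the boundary conditions on the bulk fields. A scalar whose mass lies slightly above the Breitenlohner-Freedman bound behaves at large radius as
\beq
\phi=\alpha\, r^{-\Delta_-}+\beta\, r^{-\Delta_+}+o(r^{-\Delta_+})\;,\qquad
\Delta_\pm=\frac d2\pm\nu\;,\qquad 0<\nu<1\;,
\label{falloff}
\eeq
and both terms are normalizable \cite{bf,kw}. Adding a function $W({\cal O})$ of the operator of dimension $\Delta_-$ to the boundary action amounts to setting $\beta$ proportional to $W'(\alpha)$.

The relation between such perturbations and the bulk energy was examined by Minces \cite{minces}, building on \cite{mr}. For a free field on a fixed AdS background, he identified double-trace perturbations with surface terms in the action. He also found the couplings for which the slowly decaying, or irregular, modes have a conserved, positive and finite energy. Higher multi-trace perturbations, whose boundary conditions are non-linear, were left open.

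The problem with arbitrary $W$ and dynamical gravity was taken up by Hertog and Horowitz \cite{hh} (see also \cite{papadimitriou}). From the static, spherically symmetric solitons they built a function $W_0(\alpha)$, and they interpreted $W+W_0$ as the effective potential of ${\cal O}$. They conjectured that all non-singular initial data obey
\beq
E\;\geq\;|S^{d-1}|\,\min_\alpha\,\left[W(\alpha)+W_0(\alpha)\right]\;,
\label{conj}
\eeq
so that the ground state is the soliton at the minimum of the effective potential.

Lower bounds were then obtained from Witten's spinor argument \cite{wittenpet} with a superpotential \cite{boucher,townsend}. It was shown in \cite{hollands,amsel,tale} that $E\geq\oint W$. Faulkner, Horowitz and Roberts \cite{fhr} improved this by a multiple of $\oint|\alpha|^{d/\Delta_-}$, and to our knowledge theirs is the best bound available without symmetry. They also explained why their method cannot reach Eq.(\ref{conj}): equality would require a supercovariantly constant spinor, and the solitons have none. Recently, Hao and Yu \cite{haoyu} found sharp bounds for a quadratic potential with double-trace boundary conditions in $AdS_4$, including bounds at fixed horizon area. Their results are restricted to spherically symmetric data.

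Our aim here is to prove, with no symmetry assumption, the inequality
\beq
E\;\geq\;\oint_{S^{d-1}}\left[W(\alpha)+W_0(\alpha)\right]\;,
\label{main}
\eeq
in which $\alpha$ may vary over the sphere. It implies Eq.(\ref{conj}), and it is strictly stronger than the bound of \cite{fhr} whenever $\alpha$ does not vanish identically. It comes with two restrictions that are absent from \cite{fhr}. The slice must be maximal, and the bulk potential must be negative and satisfy a growth condition. Because the energy is conserved, Eq.(\ref{main}) holds for every solution which contains one maximal slice of the type described in section 2.

The new ingredient is a superpotential which depends on a ratio of spinor bilinears as well as on $\phi$. On a soliton, this ratio plays the role of the radial coordinate, but it is defined in any geometry. We will see that positivity of the spinor charge follows from a Hamilton-Jacobi inequality, and that the spherically symmetric problem supplies a solution of this inequality which loses nothing. The Witten equation becomes non-linear, and we solve it by a degree argument.

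In section 2 we fix the assumptions and state the result. Section 3 contains the proof, first for the spherically symmetric problem and then in general, followed by two explicit cases. Section 4 summarizes what has been shown and what remains open.

\section{Multi-Trace Operators and the Energy}

We take $d\geq3$, set the AdS radius to one and choose $16\pi G_N=d-1$. The bulk action is
\beq
I=\int d^{d+1}x\,\sqrt{-g}\,\left[\frac{R}{d-1}-(\nabla\phi)^2+U(\phi)\right]\;.
\eeq
For $d=3$, the field of \cite{hh,fhr} is $\sqrt2\,\phi$ and their potential is $-U$. We abbreviate $\Delta=\Delta_-$ and assume $\Delta>d/4$, which is automatic for $d\geq4$. The function $U$ is required to be smooth and to satisfy
\beq
U>0\;,\qquad |U'|\leq 2U\;,\qquad U=d+\Delta_+\Delta\,\phi^2+O(\phi^4)\;.
\label{U}
\eeq
As in \cite{tale,fhr}, we also need a superpotential. It is enough to have a positive $C^1$ function $P(\phi)$ with
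\beq
U\leq dP^2-P'^2\;,\qquad P(0)=1\;,\qquad P'=\Delta\phi+O(|\phi|^{d/\Delta-1})\;.
\label{P}
\eeq
Two examples are
\begin{align}
&U=d+\Delta_+\Delta\,\phi^2\;,&&P=1+\tfrac12\Delta\phi^2\;,&&d\leq16\;,\label{free}\\
&U=2+\cosh2\phi\;,&&P=\cosh\phi\;,&&d=3\;.\label{sugra}
\end{align}
The first is the free massive field. The second is the truncation of ${\cal N}=8$ gauged supergravity for which the conjecture was stated in \cite{hh}.

On a maximal slice $M$, the Hamiltonian constraint implies that the scalar curvature of the slice obeys
\beq
R\;\geq\;(d-1)\left(|\nabla\phi|^2-U\right)\;.
\label{constraint}
\eeq
We denote by $(d-1)h$ the mean curvature of a hypersurface of $M$ with respect to its outward normal $n$. Smooth data satisfying Eq.(\ref{constraint}) will be called admissible if the following conditions hold.

\begin{itemize}
\item $M$ is a connected spin manifold\footnote{For $d=3$ this only requires $M$ to be orientable.} which is the union of a compact set and an end foliated by spheres $\Sigma_r$. It may have an inner boundary on which $h\geq0$ for the normal pointing out of $M$, such as a minimal surface.
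\item The metric of $\Sigma_r$, divided by $r^2$, differs from the unit round metric by $o(r^{1-d})$ in the $C^1$ norm. Eq.(\ref{falloff}) holds uniformly, with $\alpha$ and $\beta$ continuous on the sphere.
\item On $\Sigma_r$ we have $h>0$, and the function
\beq
\mu=r^d\left(1+r^{-2}+\Delta\phi^2-h^2\right)
\label{mu}
\eeq
converges uniformly to a limit $\mu_\infty$ as $r\to\infty$.
\end{itemize}

Given any $C^1$ function $W$, the multi-trace boundary condition and the energy are
\beq
4\nu\beta=W'(\alpha)\;,\qquad E=\oint_{S^{d-1}}\left[\mu_\infty+W(\alpha)\right]\;.
\label{energy}
\eeq
This is the conserved energy of \cite{hh,amsel}, with the gravitational surface term written in terms of the mean curvature \cite{hawking}. For spherical data with $d=3$ and $\Delta=1$, it is $4\pi(M_0+\alpha\beta+W)$ in the variables of \cite{hh}. The term $\Delta\phi^2$ in Eq.(\ref{mu}) corresponds to the quadratic surface term of \cite{minces}, at the special coupling which allows irregular modes.

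By a soliton we mean a static, spherically symmetric, admissible solution with a regular centre, with no relation imposed between $\alpha$ and $\beta$. We define
\beq
W_0(\alpha)=\inf\left\{\mu_\infty\;:\;\mbox{solitons with leading coefficient }\alpha\right\}\;.
\label{W0}
\eeq
Under the assumptions above, our result consists of three statements.

\begin{itemize}
\item[(A)] {\it For every $\alpha$, the infimum in Eq.(\ref{W0}) is attained, and $W_0$ is locally Lipschitz. If the solitons form a graph $\beta=\beta_0(\alpha)$, then $W_0=-4\nu\int_0^\alpha\beta_0$, which is the function of \cite{hh}.}
\item[(B)] {\it All admissible data satisfy Eq.(\ref{main}).}
\item[(C)] {\it The infimum of $E$ over admissible data obeying the boundary condition is $|S^{d-1}|\inf(W+W_0)$. If $W+W_0$ has a global minimum, this energy is attained by a soliton obeying the boundary condition.}
\end{itemize}

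\section{Generalized Superpotentials}

We first solve a variational problem in spherical symmetry, which gives (A). We then use the same problem to build a generalized superpotential, and with it we prove (B) and complete the proof of (C).

\subsection{The Spherically Symmetric Case}

Consider time-symmetric data with metric $dr^2/(r^2u)+r^2d\Omega^2$ and field $\phi(r)$, so that $h^2=u$. With $x=1/r$ and $p=r\partial_r\phi$, the constraint reads
\beq
r\partial_r u+(d+p^2)\,u=(d-2)x^2+U\;.
\label{radial}
\eeq
Fix an outer radius $r_1$ and let $J(r)=\int_r^{r_1}p^2\,dr/r$. For any function $Q(x,\phi)$, Eq.(\ref{radial}) gives
\beq
r\partial_r\left[r^de^{-J}(Q-u)\right]=r^de^{-J}\left[(d+p^2)Q-xQ_x+pQ_\phi-(d-2)x^2-U\right]\;.
\label{id}
\eeq
Identities of this kind are also the main tool of \cite{haoyu}.

Since Eq.(\ref{radial}) is linear in $u$, it can be integrated from the centre. In terms of the inward path $\gamma(\tau)=\phi(re^{-\tau})$ and of $J_\gamma(\tau)=\int_0^\tau\dot\gamma^2$, the solution is $u=ax^2+b$, where
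\beq
a[\gamma]=(d-2)\int_0^\infty e^{-(d-2)\tau-J_\gamma}\,d\tau\;,\qquad
b[\gamma]=\int_0^\infty e^{-d\tau-J_\gamma}\,U(\gamma)\,d\tau\;.
\label{ab}
\eeq
We use these formulas for all paths in $H^1_{\rm loc}[0,\infty)$. From Eq.(\ref{U}) and the Cauchy-Schwarz inequality,
\beq
U(\gamma(\tau))\leq U(\gamma(0))\,e^{2\sqrt{\tau J_\gamma}}\;.
\label{growth}
\eeq
Hence $0<a\leq1$ and $0<b\leq U(\gamma(0))/(d-1)$. We define
\beq
u_*(x,\phi)=\sup_{\gamma(0)=\phi}\left(a[\gamma]\,x^2+b[\gamma]\right)\;.
\label{ustar}
\eeq

Take $Q=x^2+P^2$ in Eq.(\ref{id}). By Eq.(\ref{P}), the bracket on the right is at least $(Pp+P')^2+x^2p^2$. As $r\to0$ we have $r^de^{-J}u\to0$, because this is the tail of a convergent integral, while $Q\geq0$. Therefore every path satisfies
\beq
r^d\left(x^2+P^2-u\right)\Big|_{r_1}\;\geq\;\int_0^{r_1}r^de^{-J}\left[(Pp+P')^2+x^2p^2\right]\frac{dr}{r}\;.
\label{deficit}
\eeq
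The constant path has $a=1$ and $b=U/d$, so that
\beq
x^2+U/d\;\leq\;u_*\;\leq\;x^2+P^2\;.
\label{ubounds}
\eeq
Letting $x\to0$, we also find $b[\gamma]\leq P(\gamma(0))^2$.

\paragraph{The supremum is attained by a soliton.}
By Eq.(\ref{growth}), the integrand of $ax^2+b$ is at most
\beq
\left[(d-2)x^2+U(\phi)\right]e^{-(d-2)\tau-J_\gamma/2}\;.
\label{dominate}
\eeq
Choose $\delta,L>0$ with $\delta+e^{-L/2}<1/d$. A path with $J_\gamma(\delta)>L$ then does worse than the constant path, and the same comparison applies to any tail of a path. We can thus improve a path by freezing it at the start of the first interval $[k\delta,(k+1)\delta]$ on which $J_\gamma$ grows by more than $L$. It follows that some maximizing sequence is bounded in $H^1$ on bounded intervals. A subsequence converges weakly and locally uniformly. Its limit is a maximizer, by lower semicontinuity of $J_\gamma$ and Fatou's lemma with the bound Eq.(\ref{dominate}). Every tail of a maximizer is again a maximizer, so $u=u_*$ along it.

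Varying $\dot\gamma$ on a bounded interval gives
\beq
-2\,r^de^{-J}u\,p=\int_0^r r^de^{-J}\,U'\,\frac{dr}{r}\;.
\label{EL}
\eeq
Eqs.(\ref{radial}, \ref{EL}) are the static field equations for the metric with $g_{tt}=-r^2ue^{-2J}$.

To see that the centre is regular, let $a$ and $b$ refer to the tail starting at radius $r$. Eqs.(\ref{U}, \ref{EL}) give $u|p|\leq b$. Thus $|p|\leq1$, which implies $a\geq(d-2)/(d-1)\geq1/2$. We also have $b\leq U/2$. Setting $\zeta=r^2U(\phi(r))$, we obtain
\beq
|p|\leq\frac{\zeta}{1+\zeta}\;,\qquad r\partial_r\ln\zeta\geq2-2|p|\geq\frac{2}{1+\zeta}\;.
\eeq
Hence $|p|\leq\frac12r\partial_r\zeta$, and
\beq
|\phi(r')-\phi(r)|\leq\tfrac12\,r^2U(\phi(r))\qquad\mbox{for }r'<r\;.
\label{centre}
\eeq
So $\phi$ is bounded, $p=O(r^2)$ and $r^2u=1+O(r^2)$. These are the usual conditions for a regular centre.

\paragraph{Estimates at large radius.}
Let $w(r_1,\alpha_1)$ be the value of $\mu(r_1)$ for a maximizer with $\phi(r_1)=\alpha_1r_1^{-\Delta}$, that is,
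\beq
w(r,\alpha)=r^d\left[1+x^2+\Delta\phi^2-u_*(x,\phi)\right]\;,\qquad\phi=\alpha r^{-\Delta}\;.
\label{w}
\eeq
We restrict to $|\alpha_1|\leq\ell$. The constants below depend on $\ell$ but not on $r_1$. The choice $Q=1+x^2+\Delta\phi^2$ in Eq.(\ref{id}) yields
\beq
r\partial_r\mu+p^2\mu=r^d\left[(p+\Delta\phi)^2+p^2(x^2+\Delta\phi^2)+O(\phi^4)\right]\;.
\label{mueq}
\eeq
For the trial profile $\phi=\alpha_1\min(1,r^{-\Delta})$, the right side is integrable against $dr/r$, because $\nu<1$ and $4\Delta>d$. Therefore $w\leq C$. Since $P^2=1+\Delta\phi^2+O(|\phi|^{d/\Delta})$, the integral in Eq.(\ref{deficit}) is then bounded for the maximizer.

Suppose that $|r^\Delta\phi|\leq\ell+1$ and $J\leq1$ on an interval of large radii ending at $r_1$. By the bound just obtained, on this interval
\beq
p=-\Delta\phi+O(r^{-\Delta_+})+q\;,\qquad\int r^dq^2\,\frac{dr}{r}\leq C\;,
\eeq
where $q=p+P'/P$. Integrating inwards with the Cauchy-Schwarz inequality gives $|r^\Delta\phi-\alpha_1|\leq Cr^{-\nu}$ and $J\leq Cr^{-2\Delta}$. These improve the supposed bounds for $r\geq r_0$, where $r_0$ depends only on $\ell$. By continuity, they hold on all of $[r_0,r_1]$.

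Now Eq.(\ref{centre}) bounds $\phi$ on $[0,r_0]$. On $[r_0,r_1]$, Eq.(\ref{ubounds}) gives $u-1=O(x^2+\phi^2)$, and Eq.(\ref{EL}) gives $p=O(r^{-\Delta})$. We introduce
\beq
\Pi=r^{\Delta_+}(up+\Delta\phi)\;,\qquad\eta=\min(2\nu,\,2-2\nu,\,4\Delta-d)>0\;.
\eeq
From Eqs.(\ref{EL}, \ref{mueq}) we find, in this order,
\begin{align}
r\partial_r\Pi&=r^{\Delta_+}\left[\Delta(1-u)p-up^3+O(\phi^3)\right]=O(r^{-\eta})\;,\nonumber\\
r\partial_r(r^\Delta\phi)&=r^{-2\nu}\left[\Pi+O(r^{-\eta})\right]\;,\label{tails}\\
r\partial_r\mu&=O(r^{-\eta})\;.\nonumber
\end{align}
Consequently, any sequence of maximizers with $r_1\to\infty$ and $\alpha_1\to\alpha$ has a subsequence which converges locally to a soliton. Since Eq.(\ref{tails}) is uniform, this soliton has leading coefficient $\alpha$, and its other two coefficients are
\beq
\mu_\infty=\lim w(r_1,\alpha_1)\;,\qquad-2\nu\beta=\lim\Pi(r_1)\;.
\label{limits}
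\eeq

\paragraph{The effective potential.}
Translating a path by a constant $\delta$ leaves $a$ unchanged and changes $\ln b$ by at most $2|\delta|$. So $w$ is locally Lipschitz in $\alpha$. Translating a maximizer produces a differentiable function which touches $w(r_1,\cdot)$ from above at $\alpha_1$. By Eq.(\ref{EL}), its slope there is $2\Pi(r_1)$, so the Lipschitz bound is uniform in $r_1$.

Every soliton with leading coefficient $\alpha$ is a competitor in Eq.(\ref{ustar}), and hence has $\mu_\infty\geq\limsup w(r,\alpha)$. By Eq.(\ref{limits}), one of them has $\mu_\infty=\liminf w(r,\alpha)$. We conclude that the infimum in Eq.(\ref{W0}) is attained, and that
\beq
w(r,\alpha)\longrightarrow W_0(\alpha)\qquad\mbox{locally uniformly in }\alpha\;.
\label{conv}
\eeq
Note that $w(r,0)=0$ by Eq.(\ref{ubounds}). If the solitons form a graph, the slope $2\Pi(r_1)$ converges boundedly to $-4\nu\beta_0(\alpha)$. This proves (A).

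Next, suppose that $W+W_0$ has a global minimum at $\alpha_*$. Let $\alpha_1$ minimize $w(r_1,\alpha)+W(\alpha)+(\alpha-\alpha_*)^2$ over $|\alpha-\alpha_*|\leq1$. Then $\alpha_1\to\alpha_*$ by Eq.(\ref{conv}), and the touching function shows that
\beq
2\Pi(r_1)+W'(\alpha_1)+2(\alpha_1-\alpha_*)=0\;.
\eeq
The limiting soliton thus obeys $4\nu\beta=W'(\alpha_*)$, and its energy is $|S^{d-1}|(W+W_0)(\alpha_*)$.

For any other $\alpha$, take a minimizing soliton and add to $\phi$ a multiple of $r^{-\Delta_+}$, switched on smoothly between $r_2$ and $2r_2$, so that the boundary condition holds. Solving Eq.(\ref{radial}) again gives admissible data, and by Eq.(\ref{mueq}) the value of $\mu_\infty$ changes by $O(r_2^{-\eta})$. Hence (C) will follow from (B).

We can already compare with \cite{fhr}. Applied to a minimizing soliton, Eq.(\ref{deficit}) gives
\beq
W_0(\alpha)\;\geq\;\limsup_{r\to\infty}\,r^d\left(1+\Delta\phi^2-P^2\right)+\int_0^\infty r^{d-2}e^{-J}p^2\,\frac{dr}{r}\;.
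\eeq
When $P$ is one of their superpotentials, the first term is their multiple of $|\alpha|^{d/\Delta}$. The second term is strictly positive for $\alpha\neq0$.

\subsection{A Superpotential Depending on the Spinor}

We now drop spherical symmetry. Let $\psi$ be a multiplet of spinors on $M$, with as many members as the rank $m$ of the spinor bundle. We use Hermitian Clifford matrices with $\sigma^i\sigma^j=\delta^{ij}+\sigma^{ij}$, and we write $D=\sigma^i\nabla_i$. The bracket $\la\;,\;\ra$ is the real part of the Hermitian product, summed over the multiplet. We define
\beq
N=|\psi|^2\;,\quad X^i=\la\psi,\sigma^i\psi\ra\;,\quad v=\frac{|X|}{N}\in[0,1]\;,\quad s=\sqrt{1-v^2}\;,\quad\kappa=\frac{d-1}{2}\;.
\eeq
Let $G(\phi,v)$ be smooth, positive, and independent of $v$ near $v=0$. Consider the vector field
\beq
Z^i=\kappa\,G(\phi,v)\,X^i-\la\psi,\sigma^{ij}\nabla_j\psi\ra\;.
\label{Z}
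\eeq
The usual argument corresponds to $G=P(\phi)$.

Under a variation of $\psi$, the first term of Eq.(\ref{Z}) changes by $2\la B^i,\delta\psi\ra$, where
\beq
B^i=\kappa\left[G\,\sigma^i\psi+vG_v\,\hat X^i\,(\hat\sigma-v)\psi\right]\;,\qquad\hat X=\frac{X}{|X|}\;,\qquad\hat\sigma=\hat X^i\sigma_i\;.
\eeq
As a function of $\psi$, $B^i$ is odd, homogeneous of degree one, and smooth away from $\psi=0$. Setting $B^i=0$ at $\psi=0$ makes it Lipschitz. The Lichnerowicz formula $\sigma^{ij}\nabla_i\nabla_j\psi=-R\psi/4$ gives
\beq
\nabla_iZ^i=|\nabla\psi|^2-|D\psi|^2+2\la B^i,\nabla_i\psi\ra+\frac R4N+\kappa\,G_\phi\,X\cdot\nabla\phi\;.
\label{divZ}
\eeq
To complete the square, we set
\beq
\Phi(\psi)=\frac{\sigma_iB^i}{d-1}\;,\qquad S_i=\sigma_i\Phi-B_i\;,\qquad T_i=\nabla_i\psi-S_i\;.
\eeq
Then $\sigma^iS_i=\Phi$ and $\sigma^{ij}S_j=B^i$. The first three terms of Eq.(\ref{divZ}) therefore equal
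\beq
|T|^2-|D\psi-\Phi|^2+\la S_i,B^i\ra\;.
\eeq
Using $|(\hat\sigma-v)\psi|^2=\la\hat\sigma\psi,(\hat\sigma-v)\psi\ra=s^2N$, we compute
\beq
\la S_i,B^i\ra=\frac{|\sigma_iB^i|^2}{d-1}-|B|^2
=\frac\kappa2N\left[dG^2+2s^2vGG_v-(d-2)s^2v^2G_v^2\right]\;.
\eeq
By Eq.(\ref{constraint}), the sum of the last two terms of Eq.(\ref{divZ}) is at least $-\frac\kappa2N(U+v^2G_\phi^2)$. We arrive at
\beq
\nabla_iZ^i\;\geq\;|T|^2-|D\psi-\Phi(\psi)|^2-\frac\kappa2\,N\,\HH[G^2]\;,
\label{key}
\eeq
where
\beq
\HH[f]=U-d\,f-s^2vf_v+\frac{v^2}{4f}\left[f_\phi^2+(d-2)s^2f_v^2\right]\;.
\label{H}
\eeq
We thus need a solution of the Hamilton-Jacobi inequality $\HH\leq0$. In terms of $\lambda=s^2/v^2$, we have
\beq
\HH[f]=U-d\,f+2\lambda f_\lambda+\frac{f_\phi^2}{4(1+\lambda)f}+(d-2)\lambda(1+\lambda)\frac{f_\lambda^2}{f}\;.
\label{Hl}
\eeq

\paragraph{Solution of the inequality.}
With $a$ and $b$ as in Eq.(\ref{ab}), we define
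\beq
f(\phi,\lambda)=\sup_{\gamma(0)=\phi}b\,(1-\lambda c)\;,\qquad c=\frac1a-1\geq0\;.
\label{f}
\eeq
This function is convex and non-increasing in $\lambda$, and $U/d\leq f\leq P^2$. Translating paths shows that it is locally Lipschitz in $\phi$, with $|f_\phi|\leq2f$. Note that $v^2b(1-\lambda c)=b(1-s^2/a)$. When this is positive, the Cauchy-Schwarz inequality gives $xs+\sqrt{b(1-s^2/a)}\leq\sqrt{ax^2+b}$. Therefore
\beq
xs+v\sqrt f\;\leq\;\sqrt{u_*(x,\phi)}\;.
\label{legendre}
\eeq

We verify $\HH[f]\leq0$ by the dynamic programming method of control theory \cite{bardi}. Fix a point with $\lambda>0$ at which $f_\phi$ exists. Along a maximizing sequence for Eq.(\ref{f}) we have $b\leq P^2$ and eventually $c<1/\lambda$, so we may assume that $(b,c)$ converges. The limiting values satisfy $f=b(1-\lambda c)$. Moreover $z=-bc$ is a subgradient of $f$ in $\lambda$, and so equals $f_\lambda$ wherever this derivative exists.

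Attach to the start of each path a straight segment of duration $\delta$ running from $\phi+q\delta$ to $\phi$, with $q$ any real number. The new values of $a$ and $b$ depend only on the old ones and on $q$ and $\delta$, and they do so smoothly. From Eq.(\ref{ab}), at $\delta=0$,
\beq
\partial_\delta b=U-(d+q^2)\,b\;,\qquad\partial_\delta c=(1+c)\left[q^2-(d-2)c\right]\;.
\eeq
The new paths compete for $f(\phi+q\delta,\lambda)$. Passing to the limit along the sequence and then letting $\delta\to0$, we get
\beq
qf_\phi\;\geq\;\frac{Uf}{b}-d\,f-q^2b(1+\lambda)+(d-2)\lambda bc(1+c)\;.
\eeq
Choosing $q=-f_\phi/[2b(1+\lambda)]$ and multiplying by $b/f$ gives
\beq
U-d\,b+\frac{f_\phi^2}{4(1+\lambda)f}+(d-2)\lambda\,\frac{b^2c(1+c)}{f}\;\leq\;0\;.
\label{dp}
\eeq
Since $b=f-\lambda z$ and $b(1+c)=f-(1+\lambda)z$, the left side is exactly Eq.(\ref{Hl}) with $z$ in place of $f_\lambda$.

\paragraph{Smoothing.}
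Fix $x>0$ and a compact interval of values of $\phi$. Let $f^\epsilon$ equal $f$ for $\epsilon\leq\lambda\leq1/\epsilon$, and extend it continuously so that it is independent of $\lambda$ on either side. It is Lipschitz in $(\phi,v)$, and we claim that $\HH[f^\epsilon]\leq2\epsilon f^\epsilon$ almost everywhere.

In the middle range this follows from Eq.(\ref{dp}). For $\lambda>1/\epsilon$ it follows from $f\geq U/d$ and $|f_\phi|\leq2f$. For $\lambda<\epsilon$, subtracting Eq.(\ref{dp}) evaluated at $\lambda=\epsilon$ gives
\beq
\HH[f^\epsilon]\;\leq\;\epsilon f^\epsilon-2\epsilon z-\epsilon\,\frac{z^2}{f^\epsilon}\;\leq\;2\epsilon f^\epsilon\;.
\eeq
For small $\epsilon$, Eq.(\ref{legendre}) also holds with $f^\epsilon$. Indeed, $f^\epsilon\leq f$ for $\lambda\leq1/\epsilon$, while for $\lambda>1/\epsilon$ the left side is at most $x+\sqrt\epsilon\,P<\sqrt{x^2+U/d}$.

Now extend $f^\epsilon$ as a constant in $v$ beyond $[0,1]$, and mollify it in $(\phi,v)$. The expression in Eq.(\ref{H}) is jointly convex in $(f,f_\phi,f_v)$ for $f>0$, and its coefficients are continuous. By Jensen's inequality, mollification preserves the bound on $\HH$ up to an error which tends uniformly to zero. Finally, we use
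\beq
\HH[(1+\delta)f]=(1+\delta)\,\HH[f]-\delta\,U\;.
\eeq
We choose first $\delta$, then $\epsilon$, and then the mollification radius sufficiently small. For any tolerance $\varepsilon>0$, this produces a smooth positive function $G$, independent of $v$ near $v=0$, such that on the given interval
\beq
\HH[G^2]<0\;,\qquad G\leq P+\varepsilon\;,\qquad xs+vG\leq\sqrt{u_*(x,\phi)}+\varepsilon\;.
\label{G}
\eeq

\subsection{The General Case}

Take admissible data, and let $M_r$ be the compact region inside a large sphere $\Sigma_r$. We choose $G$ as in Eq.(\ref{G}), with $x=1/r$, with $\varepsilon=r^{-d-1}$, and with an interval containing $\phi(M_r)$. Working on a compact region with a local boundary condition follows the spinorial approach \cite{hijazi} to inequalities of Shi-Tam type \cite{shitam}.

On $\partial M_r$ we write $\sigma_n=n^i\sigma_i$ and $\psi_\pm=\frac12(1\pm\sigma_n)\psi$. With $A$ a tangential index, the operator
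\beq
D_\Sigma=-\sigma_n\sigma^A\nabla_A+\kappa h
\eeq
is a direct sum of intrinsic Dirac operators of the boundary. It is self-adjoint and anticommutes with $\sigma_n$. Hence
\beq
\oint_{\partial M_r}Z\cdot n=\oint_{\partial M_r}\left[2\la D_\Sigma\psi_+,\psi_-\ra-\kappa hN+\kappa G\left(|\psi_+|^2-|\psi_-|^2\right)\right]\;.
\label{flux}
\eeq
Since $h\geq0$, a boundary component on which $\psi_+=0$ makes a non-positive contribution.

\paragraph{The non-linear Dirac equation.}
We claim that the problem
\beq
D\psi=\Phi(\psi)\quad\mbox{in }M_r\;,\qquad\psi_+=\chi_+\quad\mbox{on }\partial M_r
\label{dirac}
\eeq
has a solution in $H^2$ for any smooth $\chi_+$ with $\sigma_n\chi_+=\chi_+$. We use two standard results.

The first is that the condition $\psi_+=0$ is elliptic for $D$ \cite{hijazi,bb}. That is, the resulting operator from $H^1$ to $L^2$ is Fredholm, its adjoint is $-D$ with the condition $\psi_-=0$, and solutions gain one derivative up to the boundary. The second is Borsuk's theorem \cite{deimling}. It states that if ${\cal K}$ is an odd, continuous, compact map on a Banach space, and $1-{\cal K}$ has no zero on the boundary of a ball centred at the origin, then the Leray-Schauder degree of $1-{\cal K}$ on that ball is odd.

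The identity $2\int\la\psi,D\psi\ra=\oint\la\psi,\sigma_n\psi\ra$ shows that $D-1$ with the condition $\psi_+=0$ is injective, and that its adjoint is injective too. So it is invertible. Let $\psi_0$ solve $(D-1)\psi_0=0$ with boundary value $\chi_+$. Then Eq.(\ref{dirac}) becomes
\beq
\psi-{\cal K}(\psi)=\psi_0\;,\qquad{\cal K}(\psi)=(D-1)^{-1}\left(\Phi(\psi)-\psi\right)\;.
\eeq
The map ${\cal K}$ is continuous and compact on $L^2$, odd, and homogeneous of degree one. Any solution lies in $H^1$. Since $\Phi$ is Lipschitz, it then lies in $H^2$, which is enough to integrate Eq.(\ref{key}).

Suppose that $\psi={\cal K}(\psi)$, so that $\psi$ solves Eq.(\ref{dirac}) with $\chi_+=0$. The flux Eq.(\ref{flux}) is then non-positive. Since $\HH[G^2]<0$, Eq.(\ref{key}) forces $\psi=0$. By compactness and homogeneity, it follows that $\|\psi\|\leq C\|\psi-{\cal K}(\psi)\|$ for all $\psi\in L^2$. On a large ball, the degree of $1-{\cal K}$ over $\psi_0$ therefore equals its degree over $0$, which is odd. This proves the claim.

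By Eq.(\ref{key}), the flux of any solution of Eq.(\ref{dirac}) is non-negative.

\paragraph{The boundary term.}
We take $\chi_+=0$ on the inner boundary. To choose it on $\Sigma_r$, consider first a sphere of radius $r$ in flat space, where multiplets are $m\times m$ matrices. Let $\chi$ be the constant matrix $\sqrt{2/m}\,{\bf 1}$. It has $N=2$, and it has $X=0$ because the $\sigma^i$ are traceless. It also satisfies $D_\Sigma\chi=\kappa x\chi$. Its projections therefore obey
\beq
|\chi_\pm|=1\;,\qquad\la\chi_-,\sigma_A\chi_+\ra=0\;,\qquad D_\Sigma\chi_+=\kappa x\,\chi_-\;.
\label{chi}
\eeq
The sphere has a unique spin structure, so we can carry $\chi_\pm$ to $\Sigma_r$ by the identification of spinor bundles of \cite{bg}. This is an isometry which respects Clifford multiplication by corresponding orthonormal frames. It changes the coefficients of the Dirac operator by terms bounded by the $C^1$ distance between the metrics. Thus the first two relations in Eq.(\ref{chi}) remain exact, and the third acquires an error $o(r^{-d})$.

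Let $\psi$ solve Eq.(\ref{dirac}), and put $\theta=|\psi_-|^2$ on $\Sigma_r$. There we have
\beq
N=1+\theta\;,\qquad X\cdot n=1-\theta\;,\qquad X_A=2\la\sigma_A\chi_+,\psi_-\ra\;.
\eeq
The multiplets $\chi_-$ and $\sigma_A\chi_+$ are orthonormal, so Bessel's inequality gives
\beq
4\la\chi_-,\psi_-\ra^2\;\leq\;4\theta-\sum_AX_A^2=N^2-|X|^2=s^2N^2\;.
\eeq
Non-negativity of the flux Eq.(\ref{flux}) now implies
\beq
\oint_{\Sigma_r}{\cal I}\;\geq\;0\;,\qquad{\cal I}=N\left[xs-h+o(r^{-d})\right]+G\,(1-\theta)\;.
\label{I}
\eeq

We have no estimate for $\theta$, so we bound ${\cal I}$ for all its possible values. All error terms below are independent of $\psi$. Since $1-\theta\leq vN$, Eq.(\ref{G}) gives ${\cal I}\leq N[\sqrt{u_*}-h+o(r^{-d})]$. From Eqs.(\ref{mu}, \ref{w}) we have $u_*-h^2=r^{-d}[\mu-w(r,r^\Delta\phi)]$, and both $h$ and $u_*$ tend to one. With Eq.(\ref{conv}), we obtain
\beq
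2r^d\,{\cal I}\;\leq\;(1+\theta)\left[\mu_\infty-W_0(\alpha)+o(1)\right]\;.
\label{I1}
\eeq
On the other hand, on $\Sigma_r$ we have $0<G\leq1+o(1)$ and $h=1+o(1)$, so that
\beq
{\cal I}\;\leq\;-\min(2\theta,\,1+\theta)+o(1)\,(1+\theta)\;.
\label{I2}
\eeq
Fix $0<\delta<1$. Where $\theta\leq\delta$ we use Eq.(\ref{I1}). Where $\theta>\delta$, Eq.(\ref{I2}) gives ${\cal I}\leq-\delta/2$ for large $r$. In both cases, for large $r$,
\beq
2r^d\,{\cal I}\;\leq\;\mu_\infty-W_0(\alpha)+C\delta+o(1)\;,
\eeq
with $C$ independent of $r$ and $\delta$. We insert this into Eq.(\ref{I}), divide by $r^{d-1}$, and let first $r\to\infty$ and then $\delta\to0$. The result is
\beq
\oint_{S^{d-1}}\mu_\infty\;\geq\;\oint_{S^{d-1}}W_0(\alpha)\;.
\eeq
Adding $\oint W$ proves (B), and with it (C).

\subsection{Two Explicit Cases}

By (C), lower bounds on the energy are now decided by the single function $W_0$, which can be estimated from Eq.(\ref{id}).

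We begin with the free field Eq.(\ref{free}) and the double-trace perturbation $W=\xi\alpha^2$. This is the minimally coupled setting of \cite{minces} with gravity made dynamical. The following estimate of $W_0$ extends to general $d$ and $\nu$ a computation made in \cite{haoyu} for $d=3$ and $\nu=1/2$.

The regular static solution of the linear equation on AdS is
\beq
F\;\propto\;{}_2F_1\!\left(\frac{\Delta_-}2,\frac{\Delta_+}2;\frac d2;-r^2\right)\;.
\eeq
It is positive by Pfaff's transformation, and the field equation then shows that it is decreasing. We normalize it by $r^\Delta F\to1$. The function $j=-(1+x^2)\,r\partial_r\ln F$ is non-negative and satisfies
\beq
r\partial_rj+d\,j-\frac{j^2}{1+x^2}=\Delta_+\Delta\;.
\eeq
At large radius,
\beq
j=\Delta-\xi_c\,r^{-2\nu}+o(r^{-2\nu})\;,\qquad
\xi_c=2\,\frac{\Gamma(1-\nu)}{\Gamma(\nu)}\,\frac{\Gamma(\Delta_+/2)^2}{\Gamma(\Delta_-/2)^2}\;.
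\eeq
For $Q=1+x^2+j\phi^2$, the bracket on the right of Eq.(\ref{id}) equals
\beq
(1+x^2)\left(p+\frac{j\phi}{1+x^2}\right)^2+j\phi^2p^2\;\geq\;0\;,
\eeq
and $r^d(Q-u)\to\mu_\infty-\xi_c\alpha^2$. Hence $W_0\geq\xi_c\alpha^2$. The trial profile $\phi=\alpha F$ gives $W_0\leq\xi_c\alpha^2+O(\alpha^4)$.

We conclude that {\it the energy is non-negative for all admissible data obeying the boundary condition if and only if $\xi\geq-\xi_c$.} This is the threshold of linear stability found in \cite{iw}. The bound of \cite{fhr} does not give $E\geq0$ for any negative $\xi$.

Next we take the supergravity potential Eq.(\ref{sugra}), with $W$ arbitrary. Let
\beq
Q=\cosh^2\phi+\frac{x^2}{1+\tanh|\phi|}\;,\qquad y=p+\tanh\phi\;.
\eeq
The bracket on the right of Eq.(\ref{id}) then equals $Qy^2-{\rm sgn}(\phi)\,x^2y$, and $r^3(Q-u)\to\mu_\infty-|\alpha|$.

The bracket vanishes for the profile $\sinh\phi=\alpha/r$. This is an allowed path in Eq.(\ref{ustar}), and it has $r^3e^{-J}Q\to0$ at the centre, so $W_0\leq|\alpha|$. In general the bracket is at least $-x^4/(4Q)$, and $Q\geq1+x^2/2$. Every soliton therefore has $\mu_\infty-|\alpha|\geq-\frac14\int_0^\infty dr/(r^2+\frac12)$. Altogether,
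\beq
|\alpha|-\frac{\pi}{4\sqrt2}\;\leq\;W_0(\alpha)\;\leq\;|\alpha|\;.
\label{linear}
\eeq
Thus {\it the energy of admissible data obeying the boundary condition is bounded below if and only if $W(\alpha)+|\alpha|$ is bounded below.} For this potential, the coefficient of the cubic term in \cite{fhr} was found there to vanish, so the earlier bound required $W$ itself to be bounded below. In the normalization of \cite{hh}, the slope in Eq.(\ref{linear}) is $1/\sqrt2$. This accounts for the limiting value $0.71$ obtained numerically from the soliton curve \cite{hh,fhr}.

\section{Conclusions}

For potentials obeying Eqs.(\ref{U}, \ref{P}), we have determined the infimum of the energy over maximal initial data, for every multi-trace perturbation and with full gravitational backreaction. It is given by the effective potential $W+W_0$, and it is attained by a spherical soliton whenever that potential has a global minimum. This extends the energy analysis of \cite{minces} to non-linear boundary conditions, replaces the bound of \cite{fhr} by a sharp one on this class of data, and proves the conjecture of \cite{hh} on maximal slices.

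The absence of Killing spinors on the solitons is overcome by Eq.(\ref{key}). Once the superpotential may depend on the ratio $v$, the variational problem which produces the solitons also produces the superpotential, through Eq.(\ref{f}).

Several questions are not settled here. The conjecture of \cite{hh} also covers spacetimes without a maximal slice, and our identity does not apply to them. Maximality has recently been removed from the AdS Penrose inequality \cite{openai}, and it would be worth examining whether those methods tolerate the slow falloff of Eq.(\ref{falloff}). We have not shown that only solitons saturate the bound. Nor have we treated potentials which change sign or violate $|U'|\leq2U$, the range $\Delta_-\leq3/4$ in $d=3$, or the case $d=2$. The non-minimal couplings of \cite{minces} are covered only when the theory and the data satisfy our assumptions in the Einstein frame.

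\end{document}
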